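\documentclass[10pt,leqno]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amscd}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{subsection}

\newcommand{\HH}{\operatorname{H}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\cone}{\operatorname{cone}}
\newcommand{\kk}{\mathsf{k}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}

\begin{document}

\title[Regular functions by wall-crossing]{Rings of regular functions from quantum group cohomology, by wall-crossing}
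\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 20G42, 20G10; Secondary 17B56}

\begin{abstract}
Let $G$ be a simple algebraic group in characteristic zero and $P$ a parabolic subgroup. Lin and Nakano realized the regular functions on $T^*(G/P)$, and the sections of its dominant line bundles, as cohomology of the small quantum group. We give a short proof that uses only the Borel subalgebra and translation functors. The point is that a freeness property of cohomology over a polynomial ring is preserved on crossing a wall. The argument yields the ring structure and avoids a faulty weight estimate in the original proof. We also give a short, independent proof of the general realization criterion of Lin and Nakano.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{} Let $G$ be a simple, simply connected algebraic group over a field $\kk$ of characteristic zero, with Lie algebra $\fg$ and Coxeter number $h$. Let $\zeta\in\kk$ be a primitive $\ell$th root of unity. The cohomology of the small quantum group $u_\zeta(\fg)$ with coefficients in a module for Lusztig's quantum group $U_\zeta(\fg)$ carries a rational action of $G$. For $\ell>h$, Ginzburg and Kumar \cite{GK} computed the cohomology ring of the Borel part $u_\zeta(\fb)$. They deduced that the cohomology ring of $u_\zeta(\fg)$ is the ring of functions on $T^*(G/B)$. For smaller $\ell$, Bendel, Nakano, Parshall and Pillen \cite{BNPP} found that partial flag varieties take the place of $G/B$.

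\subsection{} Friedlander and Parshall \cite[(3.2)]{FP} asked whether coordinate rings of nilpotent orbit closures arise as cohomology of Frobenius kernels. Lin and Nakano \cite{LN} studied the following quantum version.

\begin{question}
Let $\ell>h$, and let $P_J$ be a standard parabolic subgroup whose Lie algebra has nilradical $\fu_J$. Is the ring of functions on $T^*(G/P_J)=G\times_{P_J}\fu_J$, or on its image $G\cdot\fu_J$, the cohomology of $u_\zeta(\fg)$ with coefficients in an algebra? Are the sections of a dominant line bundle on $T^*(G/P_J)$ the cohomology of a module?
\end{question}

Their main theorem \cite[Theorems 4.2.1 and 4.3.1]{LN} gives an answer in terms of the induced module $\nabla(\epsilon_J)$ of highest weight $\epsilon_J=(\ell-1)\sum_{\alpha\in J}\omega_\alpha$. For every dominant character $\gamma$ of $P_J$,
\begin{equation}\label{main}
\Ext^\bullet_{u_\zeta(\fg)}\bigl(\nabla(\epsilon_J),\nabla(\epsilon_J+\ell\gamma)\bigr)\cong\ind_{P_J}^G\bigl(S(\fu_J^*)\otimes\kk_\gamma\bigr),
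\end{equation}
with $\fu_J^*$ in degree $2$. For $\gamma=0$ this is an isomorphism of algebras.

The proof in \cite{LN} passes through a general criterion \cite[Theorem 3.3.1]{LN}. It uses De Concini--Kac algebras, a tower of spectral sequences, Hopf algebra actions on the cohomology of subalgebras that are not Hopf subalgebras, a quantum form of Kostant's theorem, and a weight estimate. That estimate fails already for $\mathfrak{sl}_4$ (see Section~\ref{compare}).

We derive \eqref{main} directly from the ring $\HH^\bullet(u_\zeta(\fb),\kk)$, which involves neither $J$ nor $\nabla(\epsilon_J)$. Take one class in $\HH^2(u_\zeta(\fg),\kk)$ for each positive root outside the Levi factor. We consider the modules whose cohomology is freely generated, over the polynomial ring on these classes, by its weight spaces for the root lattice of the Levi factor. By the five lemma they form a triangulated subcategory. This lets us carry freeness from the weight $0$ to the weight $\epsilon_J$, one alcove at a time. At $\epsilon_J$ there is a single generator, and both the equivariance and the ring structure follow from that.

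\subsection{} The closest earlier work is the induction theorem of Arkhipov, Bezrukavnikov and Ginzburg \cite{ABG} (see also \cite{HKS}) and its parabolic version in positive characteristic, due to Achar and Riche \cite{AR}. The Steinberg module of highest weight $\epsilon_J$ is already linked to $T^*(G/P_J)$ in \cite{AR}. These papers use wall-crossing to establish equivalences of derived categories; no such equivalence is used or proved here. Lemma~\ref{cross} is modeled on the recursion for extensions of Verma modules \cite{GJ} and on Rickard's use of cones of adjunction maps \cite{Ri}. The induction in Section~\ref{criterion} is that of Zeeman's comparison theorem \cite{Ze}, applied to a spectral sequence that also appears in \cite{GK,BNPP,LN}.

\subsection{} Section 2 states the results that we quote. The main calculation is in Section 3, and Section 4 deduces \eqref{main} from it. Section 5 obtains the shifted realization \cite[Theorem 5.1.1]{LN} as a by-product. These sections make no use of the general criterion, which is reproved for its own sake in Section 6.

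\section{Quantum Groups and Translation Functors}

\subsection{} As in \cite{LN}, the integer $\ell>1$ is odd and is prime to $3$ in type $G_2$. The field $\kk$ is $\mathbb Q(\zeta)$ or an extension of it, and $G$ is split. \emph{We assume $\ell>h$ until Section~\ref{criterion}.}

Write $\Phi\supset\Phi^+\supset\Delta$ for the roots, positive roots and simple roots, $W$ for the Weyl group, and $X\supset X^+$ for the weights and dominant weights. Let $\omega_\alpha$ be the fundamental weights and $\rho$ their sum. The Borel subgroup $B$ has the negative roots, and $\fu$ is the nilradical of $\fb$. A subset $J\subseteq\Delta$ determines $\Phi_J$, $W_J$ and a parabolic subgroup $P_J\supseteq B$, with Lie algebra $\fp_J=\fl_J\oplus\fu_J$ and character group $X_{P_J}$. Put $\fb_J=\fb\cap\fl_J$. The groups $W_\ell=W\ltimes\ell\ZZ\Phi$ and $W_{J,\ell}=W_J\ltimes\ell\ZZ\Phi_J$ act on $X$ by the dot action.

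Abbreviate $U=U_\zeta(\fg)$ and $u=u_\zeta(\fg)$. Modules are integrable of type $1$. Put $\nabla(\lambda)=\ind_{U_\zeta(\fb)}^U\kk_\lambda$; this is $H^0(\lambda)$ in \cite{LN}. It is zero unless $\lambda\in X^+$. We use the tensor identity, Kempf's vanishing theorem and Weyl's character formula \cite{APW,AW}. We also use that $M\otimes N\cong N\otimes M$ for modules over $U$ or $U_\zeta(\fl_J)$ \cite[32.1.5]{Lu}.

For finite-dimensional $M$ write $[M,N]=\Hom_\kk(M,N)=N\otimes M^*$, so that $\HH^\bullet(u,[M,N])=\Ext^\bullet_u(M,N)$. If $N$ is a $U_\zeta(\fp_J)$-module, then $\HH^\bullet(u_\zeta(\fp_J),N)$ is a rational $P_J$-module, and cup products are equivariant. Frobenius twists are suppressed. Symmetric algebras are generated in degree $2$, and $[-t]$ raises degrees by $t$.

\subsection{} We quote three results on cohomology.
\begin{itemize}
\item[(C1)] $\HH^\bullet(u_\zeta(\fb),\kk)\cong S(\fu^*)$ as graded $B$-algebras \cite[2.5--2.6]{GK}.
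\item[(C2)] $R^i\ind_{P_J}^G(S(\fu_J^*)\otimes\kk_\gamma)=0$ for $i>0$ and $\gamma\in X_{P_J}\cap X^+$. This is a case of Grauert--Riemenschneider vanishing \cite{Br}.
\item[(C3)] Let $I\subseteq\Delta$, and let $N$ be a $U_\zeta(\fp_I)$-module with $R^i\ind_{U_\zeta(\fp_I)}^UN=0$ for $i>0$. There is a spectral sequence of $G$-modules
\[
R^i\ind_{P_I}^G\HH^j(u_\zeta(\fp_I),N)\Rightarrow\HH^{i+j}(u,\ind N).
\]
Under Frobenius reciprocity, its edge map corresponds to restriction to $u_\zeta(\fp_I)$ followed by the evaluation $\ind N\to N$. See \cite[I.6.12]{Jan1} and \cite[5.1]{BNPP}.
\end{itemize}

\begin{lemma}\label{global}
In {\rm(C3)}, suppose that $\HH^\bullet(u_\zeta(\fp_I),N)\cong(S(\fu_J^*)\otimes\kk_\gamma)[-t]$ as $P_I$-modules, where $J\supseteq I$ and $\gamma\in X_{P_J}\cap X^+$. Then the edge map is an isomorphism
\[
\HH^\bullet(u,\ind N)\cong\ind_{P_J}^G(S(\fu_J^*)\otimes\kk_\gamma)[-t].
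\]
\end{lemma}

\begin{proof}
On $P_J$-modules $R^i\ind_{P_I}^G=R^i\ind_{P_J}^G$, by the tensor identity and Kempf's theorem. So the spectral sequence collapses by (C2).
\end{proof}

\subsection{} Let $\cC$ be the category of finite-dimensional $X$-graded $u$-modules in which $K_\alpha$ acts on the weight $\lambda$ by $\zeta^{\langle\lambda,\alpha\rangle}$. For $Y\in\cC$,
\[
\HH^\bullet(u,Y)=\bigoplus_{\nu\in X}\Ext^\bullet_\cC(\kk_{\ell\nu},Y).
\]
We say that the summand indexed by $\nu$ has \emph{weight} $\nu$, and likewise over $u_\zeta(\fb)$. When $B$ acts, these are its weight spaces.

Let $Z(\lambda)=\ind_{u_\zeta(\fb)}^u\kk_\lambda\in\cC$ be the dual baby Verma module of highest weight $\lambda$. Then $Z(\lambda+\ell\nu)=\kk_{\ell\nu}\otimes Z(\lambda)$. Frobenius reciprocity gives $\End_\cC Z(\lambda)=\kk$ and
\begin{equation}\label{shapiro}
\Ext_u^\bullet(M,Z(\lambda))\cong\Ext^\bullet_{u_\zeta(\fb)}(M,\kk_\lambda),
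\end{equation}
compatibly with weights and with the action of $\HH^\bullet(u,\kk)$.

By the linkage principle $\cC=\bigoplus_\mu\cC_\mu$. Here $\mu$ runs over the weights in the closed fundamental alcove, and the simple objects of $\cC_\mu$ have highest weights in $W_\ell\cdot\mu$. Let $W_\mu$ be the stabilizer of $\mu$ in $W_\ell$. The translation functors $\Theta:\cC_0\to\cC_\mu$ and $\Theta':\cC_\mu\to\cC_0$ have the following standard properties. See \cite[II.6.3, II.7, II.9.22]{Jan1}, and \cite[\S8]{APW}, \cite{AW}, \cite[\S\S6--7]{AJS} for the quantum case.
\begin{itemize}
\item[(T1)] They are exact and adjoint on both sides. Each is a direct summand of a functor $-\otimes V$, with $V$ a finite-dimensional $U$-module. The functors and their adjunction maps are also defined on $U$-modules, compatibly with restriction to $\cC$.
\item[(T2)] For $x\in W_\ell$ one has $\Theta Z(x\cdot0)\cong Z(x\cdot\mu)$, and $\Theta'Z(x\cdot\mu)$ has a filtration with factors $Z(y\cdot0)$, $y\in xW_\mu$. If $x\cdot0\in X^+$, then $\Theta\nabla(x\cdot0)\cong\nabla(x\cdot\mu)$.
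\item[(T3)] For each simple reflection $s$ of $W_\ell$ there is a $\mu$ with $W_\mu=\{1,s\}$. For this $\mu$, if $x\cdot0<xs\cdot0$, there is an exact sequence
\[
0\to Z(x\cdot0)\to\Theta'Z(x\cdot\mu)\to Z(xs\cdot0)\to0.
\]
If also $x\cdot0\in X^+$, there is such a sequence of $U$-modules with $\nabla$ in place of $Z$.
\end{itemize}

\subsection{} The operator $\eta\mapsto\sum_{\alpha>0}\langle\eta,\alpha^\vee\rangle\alpha$ commutes with $W$ and has trace $|\Phi|=h|\Delta|$. Hence it is multiplication by $h$, and
\begin{equation}\label{coxeter}
\sum_{\alpha>0}|\langle\eta,\alpha\rangle|\le\sum_{\alpha>0}\langle\eta,\alpha^\vee\rangle\langle\eta,\alpha\rangle=h\langle\eta,\eta\rangle\qquad(\eta\in X).
\end{equation}

\begin{lemma}\label{stab}
The stabilizer of $\epsilon_J$ in $W\ltimes\ell X$ lies in $W_{J,\ell}$. Consequently, if $M$ and $N$ lie in the summand of $\cC$ containing $Z(\epsilon_J)$, then all weights of $\Ext_u^\bullet(M,N)$ are in $\ZZ\Phi$.
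\end{lemma}

\begin{proof}
Write $\epsilon_J+\rho=\ell\omega+\sigma$, where $\omega=\sum_{\alpha\in J}\omega_\alpha$ and $\sigma=\rho-\omega$. Suppose $w\cdot\epsilon_J=\epsilon_J+\ell\nu$ with $w\in W$ and $\nu\in X$. Then $w\sigma=\sigma-\ell\eta$, where $\eta=w\omega-\omega-\nu$. Let $\eta^+$ be the dominant conjugate of $\eta$. Since $w\sigma$ and $\sigma$ have the same length, \eqref{coxeter} gives
\[
\ell\langle\eta,\eta\rangle=2\langle\sigma,\eta\rangle\le2\langle\rho,\eta^+\rangle\le h\langle\eta,\eta\rangle.
\]
So $\eta=0$. Thus $w\in W_J$ and $\nu=w\omega-\omega\in\ZZ\Phi_J$.

If $\Ext^\bullet_\cC(\kk_{\ell\nu}\otimes M,N)\ne0$, then $\epsilon_J+\ell\nu\in W_\ell\cdot\epsilon_J$ by linkage. The first assertion then gives $\nu\in\ZZ\Phi$.
\end{proof}

\section{Calculating Cohomology by Wall-Crossing}

\subsection{} Fix $J\subseteq\Delta$. By (C1) and Lemma~\ref{global}, the restriction $\HH^2(u,\kk)\to\HH^2(u_\zeta(\fb),\kk)$ is the evaluation $\ind_B^G\fu^*\to\fu^*$. It is onto, because $\fg^*\to\fu^*$ factors through it. For each $\beta\in\Phi^+$, choose $\xi_\beta\in\HH^2(u,\kk)$ of weight $\beta$ with nonzero restriction. These classes commute, since $u$ is a Hopf algebra. Let
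\[
R=\kk[\xi_\beta:\beta\in\Phi^+\setminus\Phi_J]
\]
be the polynomial ring on the indicated classes.

For $Y$ in the bounded derived category of $\cC$, let $\cH(Y)$ and $\cH(Y)_J$ be the parts of $\HH^\bullet(u,Y)$ with weights in $\ZZ\Phi$ and in $\ZZ\Phi_J$ respectively. Call $Y$ \emph{$J$-free} if the multiplication map
\[
R\otimes\cH(Y)_J\longrightarrow\cH(Y)
\]
is bijective. This map is a morphism of cohomological functors. By the five lemma, \emph{if two terms of a short exact sequence or distinguished triangle are $J$-free, so is the third}. Tensoring with $\kk_{\ell\nu}$, $\nu\in\ZZ\Phi_J$, also preserves $J$-freeness.

We next realize the adjunctions by maps of modules. The map $f\mapsto f\otimes1_V$ is a homomorphism $[M,N]\to[M\otimes V,N\otimes V]$. Projecting to a summand, we obtain from (T1) a homomorphism $\Theta':[M,N]\to[\Theta'M,\Theta'N]$ for $M,N\in\cC_\mu$. Let $\iota:\mathrm{id}\to\Theta'\Theta$ and $\pi:\Theta'\Theta\to\mathrm{id}$ be the adjunction maps. For $M\in\cC_0$ and $L\in\cC_\mu$ we get morphisms in $\cC$
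\begin{equation}\label{adj}
\begin{aligned}
{}[\Theta M,L]&\to[M,\Theta'L],& f&\mapsto\Theta'(f)\circ\iota,\\
{}[L,\Theta M]&\to[\Theta'L,M],& f&\mapsto\pi\circ\Theta'(f).
\end{aligned}
\end{equation}
For $\nu\in\ZZ\Phi$, the shift of grading $\kk_{\ell\nu}\otimes-$ preserves each summand of $\cC$ and commutes with translation. So in weight $\nu$ the maps \eqref{adj} induce the adjunction isomorphisms on $\Ext_\cC^\bullet$. They therefore induce $R$-linear isomorphisms on $\cH$. In particular, the source of either map is $J$-free if and only if its target is.

\subsection{} We begin in the fundamental alcove.

\begin{lemma}\label{base}
For $w\in W$, the $S(\fu^*)$-module $\HH^\bullet(u_\zeta(\fb),\kk_{w\cdot0})$ is free on one generator, of degree $l(w)$ and weight $0$. In particular $Z(w\cdot0)$ is $J$-free.
\end{lemma}

\begin{proof}
By \eqref{shapiro} and Lemma~\ref{stab} for the empty set, the module in question is $\cH(Z(w\cdot0))$. For $w=1$ use (C1). Let $s\in W$ be a simple reflection with $l(ws)>l(w)$, so that $ws\cdot0<w\cdot0$. Take $\mu$ as in (T3). Since $\mu\notin X^+$ we have $\Theta\kk=0$, and so $\cH(\Theta'Z(w\cdot\mu))=0$ by \eqref{adj}. The connecting map of (T3) is therefore an isomorphism
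\[
\cH(Z(w\cdot0))[-1]\cong\cH(Z(ws\cdot0)).
\]
It preserves weights and commutes with every $\xi_\beta$. This proves the first assertion by induction. The second follows because the part of $S(\fu^*)$ with weights in $\ZZ\Phi_J$ is the polynomial ring on the generators indexed by $\Phi_J^+$.
\end{proof}

\subsection{} The next lemma moves both arguments across a wall.

\begin{lemma}\label{cross}
Let $x,y\in W_\ell$ and let $s$ be a simple reflection of $W_\ell$. Suppose that $x\cdot0\in X^+$, $x\cdot0<xs\cdot0$ and $y\cdot0<ys\cdot0$. Then $[\nabla(x\cdot0),Z(y\cdot0)]$ is $J$-free if and only if $[\nabla(xs\cdot0),Z(ys\cdot0)]$ is.
\end{lemma}

\begin{proof}
Take $\mu$ as in (T3), and put $M=\nabla(x\cdot0)$ and $N=Z(ys\cdot0)$. The spaces
\[
\Hom_U(M,\Theta'\Theta M)=\End_U\nabla(x\cdot\mu),\qquad\Hom_\cC(\Theta'\Theta N,N)=\End_\cC Z(y\cdot\mu)
\]
are one-dimensional, spanned by $\iota$ and $\pi$. Hence, by (T3), $\iota$ is injective with cokernel $\nabla(xs\cdot0)$, and $\pi$ is surjective with kernel $Z(y\cdot0)$. Consider the square
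\[
\begin{CD}
[\Theta M,\Theta N]@>{a_1}>>[M,\Theta'\Theta N]\\
@V{a_2}VV@VV{p_1}V\\
{[\Theta'\Theta M,N]}@>{p_2}>>[M,N]
\end{CD}
\]
in which $a_1,a_2$ are the maps \eqref{adj}, and $p_1,p_2$ are composition with $\pi$ and $\iota$. It commutes, since both routes send $f$ to $\pi\circ\Theta'(f)\circ\iota$. As $a_1$ and $a_2$ induce isomorphisms on $\cH$, so do the maps
\[
\cone(p_1)\longleftarrow\cone(p_1a_1)=\cone(p_2a_2)\longrightarrow\cone(p_2).
\]
The maps $p_1$ and $p_2$ are surjective, so their cones are quasi-isomorphic to shifts of their kernels. These kernels are the two modules in the statement.
\end{proof}

\begin{proposition}\label{free}
If $x\in W_\ell$, $x\cdot0\in X^+$ and $y\in W_{J,\ell}\,x$, then $[\nabla(x\cdot0),Z(y\cdot0)]$ is $J$-free.
\end{proposition}

\begin{proof}
For $x=1$ we have $Z(y\cdot0)=\kk_{\ell\nu}\otimes Z(w\cdot0)$ with $\nu\in\ZZ\Phi_J$ and $w\in W_J$, so Lemma~\ref{base} applies. A minimal gallery from the fundamental alcove to a dominant alcove stays dominant and crosses each wall upward. It thus suffices to pass from $x$ to $xs$ when $xs\cdot0-x\cdot0=m\beta$ with $m>0$ and $\beta\in\Phi^+$. Let $y\in W_{J,\ell}\,x$, and keep the notation $\mu,M,N$ of the last proof. We must show that $[\nabla(xs\cdot0),N]$ is $J$-free.

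Suppose $\beta\notin\Phi_J$. Then $ys\cdot0-y\cdot0=m\,w\beta$ for some $w\in W_J$, and $w\beta$ is positive. Apply Lemma~\ref{cross}.

Suppose $\beta\in\Phi_J$. Then $xsx^{-1}\in W_{J,\ell}$, so both $y$ and $ys$ lie in $W_{J,\ell}\,x$. By induction $[M,Z(y\cdot0)]$ and $[M,N]$ are $J$-free. Hence so is $[M,\Theta'\Theta N]$, by (T2), and so is $[\Theta'\Theta M,N]$, by \eqref{adj}. Now use the exact sequence
\[
0\to[\nabla(xs\cdot0),N]\to[\Theta'\Theta M,N]\to[M,N]\to0.\qedhere
\]
\end{proof}

\subsection{} Let $e:\nabla(\epsilon_J)\to\kk_{\epsilon_J}$ be the evaluation map. It is a $B$-invariant element of degree $0$ in the $S(\fu^*)$-module
\[
E=\Ext^\bullet_{u_\zeta(\fb)}(\nabla(\epsilon_J),\kk_{\epsilon_J}).
\]

\begin{theorem}\label{local}
The map $S(\fu^*)\to E$, $c\mapsto c\cup e$, induces an isomorphism of graded $B$-modules $S(\fu_J^*)\cong E$.
\end{theorem}

\begin{proof}
Write $\epsilon_J=x\cdot\mu$ with $x\in W_\ell$ and $\mu$ in the closed fundamental alcove. Then $x\cdot0$ is dominant, and $xW_\mu\subseteq W_{J,\ell}\,x$ by Lemma~\ref{stab}. By (T2) and Proposition~\ref{free}, $[\nabla(x\cdot0),\Theta'Z(\epsilon_J)]$ is $J$-free. By \eqref{adj}, so is $[\nabla(\epsilon_J),Z(\epsilon_J)]$. In view of \eqref{shapiro} and Lemma~\ref{stab}, this says that
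\[
R\otimes E_J\xrightarrow{\ \sim\ }E,
\]
where $E_J$ is the part of $E$ with weights in $\ZZ\Phi_J$.

We claim that $E_J=\kk e$. For a graded $u_\zeta(\fb)$-module $Y$, let $Y'$ be the sum of its weight spaces for $\epsilon_J+\ZZ\Phi_J$. This is an exact functor to $u_\zeta(\fb_J)$-modules. Let $\lambda\le\epsilon_J$. The functor sends the projective cover of $\kk_\lambda$ to the projective cover of $\kk_\lambda$ over $u_\zeta(\fb_J)$ if $\lambda\in\epsilon_J+\ZZ\Phi_J$, and to zero otherwise. Resolving $\nabla(\epsilon_J)$ by sums of such covers, we see that $E_J$ is the part of
\[
\Ext^\bullet_{u_\zeta(\fb_J)}(\nabla(\epsilon_J)',\kk_{\epsilon_J})
\]
with weights in $\ZZ\Phi_J$.

The $u_\zeta(\fl_J)$-module $\nabla(\epsilon_J)'$ has the Weyl character of highest weight $\epsilon_J$ for $\fl_J$, so its dimension is $\ell^{|\Phi_J^+|}$. It receives a nonzero map from the baby Verma module of highest weight $\epsilon_J$ for $u_\zeta(\fl_J)$. That module is the simple Steinberg module and has the same dimension. The two are therefore isomorphic, and $\nabla(\epsilon_J)'$ is the projective cover of $\kk_{\epsilon_J}$ over $u_\zeta(\fb_J)$. The claim follows.

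The generators of $S(\fu^*)$ indexed by $\Phi_J^+$ send $e$ into the degree $2$ part of $E_J$, which is zero. So the $B$-map $c\mapsto c\cup e$ factors through $S(\fu_J^*)$. The resulting map is bijective, because both $R\to S(\fu_J^*)$ and $R\to E$ are.
\end{proof}

\section{The Non-Shifted Realization}

\subsection{} We can now prove \eqref{main}.

\begin{theorem}\label{module}
Let $\ell>h$, $J\subseteq\Delta$ and $\gamma\in X_{P_J}\cap X^+$. As graded rational $G$-modules,
\[
\HH^\bullet\bigl(u,\nabla(\epsilon_J)^*\otimes\nabla(\epsilon_J+\ell\gamma)\bigr)\cong\ind_{P_J}^G(S(\fu_J^*)\otimes\kk_\gamma).
\]
In particular the cohomology vanishes in odd degrees.
\end{theorem}

\begin{proof}
Let $N=[\nabla(\epsilon_J),\kk_{\epsilon_J+\ell\gamma}]$. By the tensor identity and Kempf's theorem, $\ind_{U_\zeta(\fb)}^UN=[\nabla(\epsilon_J),\nabla(\epsilon_J+\ell\gamma)]$, and the higher derived functors vanish. By Theorem~\ref{local}, $\HH^\bullet(u_\zeta(\fb),N)\cong S(\fu_J^*)\otimes\kk_\gamma$. Apply Lemma~\ref{global} with $I=\varnothing$.
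\end{proof}

\subsection{} Let $\cO$ be the Richardson orbit attached to $J$, and let $\Gamma:G\times_{P_J}\fu_J\to\overline{\cO}$ be the moment map.

\begin{theorem}\label{algebra}
Let $\ell>h$, and let $A$ be the finite-dimensional $U$-algebra $\End_\kk\nabla(\epsilon_J)$. Then $\HH^\bullet(u,A)$ vanishes in odd degrees, and as rational $G$-algebras
\[
\HH^{2\bullet}(u,A)\cong\ind_{P_J}^GS(\fu_J^*)=\kk[G\times_{P_J}\fu_J].
\]
If $\Gamma$ is birational, this algebra is $\kk[\cO]$. If moreover $\overline{\cO}$ is normal, it is $\kk[\overline{\cO}]$.
\end{theorem}

\begin{proof}
Take $\gamma=0$ above. By (C3), the isomorphism $\HH^\bullet(u,A)\to\ind_B^GS(\fu_J^*)$ corresponds to the $B$-map $f\mapsto\bar f$ determined by $e\cup f=\bar f\cup e$ in $E$. Associativity gives
\[
e\cup f\cup g=\bar f\cup e\cup g=\bar f\bar g\cup e.
\]
So $f\mapsto\bar f$ is an algebra map, and hence so is the corresponding $G$-map.

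If the proper map $\Gamma$ is birational, then $\kk[G\times_{P_J}\fu_J]$ is the normalization of $\kk[\overline{\cO}]$. This normalization is $\kk[\cO]$ \cite[8.3]{Jan2}.
\end{proof}

\subsection{}\label{compare} We compare these statements with those of \cite{LN}.

Theorem 4.2.1 there is phrased with a minimal coset representative $w$ for $W_J\backslash W$. Let $\nabla_J$ denote induced modules for $U_\zeta(\fl_J)$, and put $Q_w=\nabla_J(\epsilon_J)\otimes\nabla_J(-w_{0,J}(w\cdot0))$. The coefficient module is $\nabla(\epsilon_J)^*\otimes\ind_{U_\zeta(\fp_J)}^U(Q_w\otimes\kk_{\ell\gamma})$. Hypothesis (a) of that theorem is the degree zero case of condition (i) in Theorem~\ref{crit} below, with $t=0$. It asks that the $u_\zeta(\fp_J)$-invariants in $\nabla(\epsilon_J)^*\otimes Q_w$ form the trivial module.

This forces $w=1$. Indeed, all weights of $\nabla(\epsilon_J)^*\otimes Q_w$ lie in $-w\cdot0+\mathbb N\Phi^++\ZZ\Phi_J$. For $w\ne1$, the weight $-w\cdot0$ is a nonempty sum of roots in $\Phi^+\setminus\Phi_J$, so the weight $0$ does not occur. For $w=1$ the coefficient module is that of Theorem~\ref{module}, by transitivity of induction. Hypothesis (a) then holds by Theorem~\ref{local} in degree $0$, since $\nabla_J(\epsilon_J)=\ind_{u_\zeta(\fb)}^{u_\zeta(\fp_J)}\kk_{\epsilon_J}$. Thus we have proved all of \cite[Theorem 4.2.1]{LN}.

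In \cite[Theorem 4.3.1(b)]{LN} the identification $\kk[\cO]\cong\kk[G\times_{P_J}\fu_J]$ is stated without birationality. That hypothesis is necessary. If $\deg\Gamma>1$, as for $G=\mathrm{Sp}_4$ and $G/P_J=\mathbb P^3$, the first ring is a proper $G$-submodule of the second, and both have finite multiplicities. With this correction, Theorem~\ref{algebra} is \cite[Theorem 4.3.1]{LN}.

Finally, the proof of \cite[Theorem 4.2.1]{LN} considers the equation $\epsilon_J+\ell\nu=\mu+y\cdot0$. Here $\nu$ is $J$-dominant, $\mu$ is a weight of $\nabla(\epsilon_J)$, and $y$ is a minimal coset representative. It concludes that $\nu=0$, after assuming that some element of $W_{\Delta\setminus J}$ makes $\nu$ dominant. For $\mathfrak{sl}_4$ and $J=\{\alpha_2\}$, however, one has the solution
\[
\epsilon_J=(\ell-1,\ell-1,0,0),\quad\nu=(-1,0,0,1),\quad\mu=(0,\ell-2,1,\ell-1),\quad y=s_1s_3.
\]
So weights alone do not give the required vanishing. In our proof the missing cancellation is supplied by Lemma~\ref{cross}.

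\section{The Shifted Realization}

\subsection{} Lemma~\ref{base} also gives the quantum form of the formula of Andersen and Jantzen \cite{AJ} and of Kumar, Lauritzen and Thomsen \cite{KLT}.

\begin{theorem}\label{shift}
Let $\ell>h$, $w\in W$ and $\gamma\in X^+$, with $w\cdot0+\ell\gamma\in X^+$. As graded rational $G$-modules,
\[
\HH^\bullet(u,\nabla(w\cdot0+\ell\gamma))\cong\ind_B^G(S(\fu^*)\otimes\kk_\gamma)[-l(w)].
\]
\end{theorem}

\begin{proof}
The generator in Lemma~\ref{base} spans the cohomology in its degree and has weight $0$, so it is $B$-invariant. Hence $\HH^\bullet(u_\zeta(\fb),\kk_{w\cdot0+\ell\gamma})\cong(S(\fu^*)\otimes\kk_\gamma)[-l(w)]$ as $B$-modules. Apply Kempf's theorem and Lemma~\ref{global}.
\end{proof}

This is all of \cite[Theorem 5.1.1]{LN}. That theorem allows any $J$, but it assumes that every weight of a certain nonzero $U_\zeta(\fl_J)$-module, injective over $u_\zeta(\fl_J)$, is dominant. For $\alpha\in J$ such a module has a weight $\lambda$ not orthogonal to $\alpha$, and its weights $\lambda$ and $s_\alpha\lambda$ cannot both be dominant. So the hypothesis forces $J=\varnothing$.

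\section{The General Criterion}\label{criterion}

\subsection{} We now drop the assumption $\ell>h$, which (C2), (C3) and Lemma~\ref{global} do not need. The statement of \cite[Theorem 3.3.1]{LN} involves the De Concini--Kac algebra $\cU_\zeta(\fu_J)$, so we recall the relevant facts from \cite[2.7, 2.8, 5.4]{BNPP}; see also \cite[2.9]{ABG}.

The algebra $\cU_\zeta(\fu_J)$ is free over the central polynomial subalgebra $Z_J$ generated by the $\ell$th powers of the root vectors, and $\cU_\zeta(\fu_J)/\!\!/Z_J=u_\zeta(\fu_J)$. The Hopf algebra $U_\zeta(\fp_J)$ acts on all three by the right adjoint action. It acts on $\HH^\bullet(Z_J,\kk)\cong\Lambda^\bullet(\fu_J^*)$ through the Frobenius map. For a $U$-module $M$, the Lyndon--Hochschild--Serre spectral sequence
\begin{equation}\label{lhs}
E_2^{i,j}=\HH^i(u_\zeta(\fu_J),M)\otimes\Lambda^j(\fu_J^*)\Rightarrow\HH^{i+j}(\cU_\zeta(\fu_J),M)
\end{equation}
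is $U_\zeta(\fp_J)$-equivariant. As usual, it is a differential module over the spectral sequence for $M=\kk$.

\begin{theorem}\label{crit}
Let $M$ be a $U$-module and $\gamma\in X_{P_J}\cap X^+$. Let $Q$ be a $U_\zeta(\fp_J)$-module that is trivial over $U_\zeta(\fu_J)$ and injective over $u_\zeta(\fl_J)$. Suppose that
\begin{itemize}
\item[(i)] $\Hom_{u_\zeta(\fl_J)}(\kk,\HH^\bullet(\cU_\zeta(\fu_J),M)\otimes Q)\cong\kk[-t]$ as $B$-modules;
\item[(ii)] $R^i\ind_{U_\zeta(\fp_J)}^U(Q\otimes\kk_{\ell\gamma})=0$ for $i>0$.
\end{itemize}
Then, as graded rational $G$-modules,
\[
\HH^\bullet\bigl(u,M\otimes\ind_{U_\zeta(\fp_J)}^U(Q\otimes\kk_{\ell\gamma})\bigr)\cong\ind_{P_J}^G(S(\fu_J^*)\otimes\kk_\gamma)[-t].
\]
\end{theorem}

\begin{proof}
The functor $\mathcal G=\Hom_{u_\zeta(\fl_J)}(\kk,Q\otimes-)$ is exact. Since $Q$ is injective over $u_\zeta(\fl_J)=u_\zeta(\fp_J)/\!\!/u_\zeta(\fu_J)$, we have
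\[
Y:=\HH^\bullet(u_\zeta(\fp_J),Q\otimes M)=\mathcal G\,\HH^\bullet(u_\zeta(\fu_J),M).
\]
Apply $\mathcal G$ to \eqref{lhs}. By (i), we get a spectral sequence of $P_J$-modules
\[
E_2^{i,j}=Y^i\otimes\Lambda^j(\fu_J^*)\Rightarrow\kk[-t].
\]
Let $\tau:\fu_J^*\to\HH^2(u_\zeta(\fu_J),\kk)$ be the differential $d_2$ of \eqref{lhs} for trivial coefficients. The classes $\tau(v)$ commute, because $d_2^2=0$ on $\Lambda^2(\fu_J^*)$. They make $Y$ an $S(\fu_J^*)$-module, and by the Leibniz rule $(E_2,d_2)$ is its Koszul complex. The action map $Y\otimes\fu_J^*\to Y$ is $d_2$ up to sign, so it is $P_J$-equivariant.

The lowest nonzero degree of $Y$ survives to $E_\infty$. Hence that degree is $t$, and $Y^t=\kk$. Renumber so that $t=0$. A generator of $Y^0$ gives a $P_J$-map $\varphi:S(\fu_J^*)\to Y$. We show by induction on the degree $n$ that $\varphi_n$ is bijective.

Let $n\ge1$, and assume this in lower degrees. Exactness of the Koszul complex of $S(\fu_J^*)$ gives
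\[
E_3^{n,0}=\operatorname{coker}\varphi_n,\qquad E_3^{n-2,1}\cong\ker\varphi_n,\qquad E_3^{i,j}=0\quad(i\le n-3,\ j\ge1).
\]
By the third equality, no later differential reaches either of the first two terms. None leaves them, as they lie in rows $0$ and $1$. Both therefore survive. They vanish, since $E_\infty$ is concentrated at $(0,0)$. Thus $\varphi$ is an isomorphism.

Now apply Lemma~\ref{global} with $I=J$ and $N=Q\otimes\kk_{\ell\gamma}\otimes M$, using (ii) and the tensor identity.
\end{proof}

\subsection{} The same proof recovers (C1), the one computation of quantum group cohomology quoted in Sections 2--5. Take $\ell>h$, $J=\varnothing$ and $M=Q=\kk$. The algebra $\cU_\zeta(\fu)$ degenerates to a skew polynomial ring. So each element of $X$ that occurs in the grading of $\HH^n(\cU_\zeta(\fu),\kk)$ is a sum of $n$ distinct positive roots \cite[\S2]{GK}. If such a sum equals $\ell\eta$ with $\eta\in X$, pairing with $\eta$ and using \eqref{coxeter} gives $\ell\langle\eta,\eta\rangle\le h\langle\eta,\eta\rangle$. Hence $\eta=0$ and $n=0$. So (i) holds with $t=0$, and $\varphi$ is the isomorphism of $B$-algebras in (C1).

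\end{document}
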